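\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sel}{\mathrm{Sel}}
\newcommand{\hone}{\mathrm{H}^1}
\newcommand{\hur}{\mathrm{H}^1_{\mathrm{ur}}}
\newcommand{\hram}{\mathrm{H}^1_{\mathrm{ram}}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Selmer ranks and Iwasawa invariants of $3$-congruent elliptic curves}
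\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05, 11R23, 11N32, 11N36}

\begin{abstract}
For each integer $r\geq 0$, we prove that almost every elliptic curve over $\Q$ has the same mod $3$ Galois representation as an elliptic curve over $\Q$ whose $3$-Selmer group has dimension exactly $r$. For ordinary curves with vanishing $\mu$-invariant, the Iwasawa $\lambda$-invariant can be prescribed at the same time, subject to a parity condition and a lower bound.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $E$ be an elliptic curve over $\Q$ and let $p$ be an odd prime. For a prime $\ell$, let $\cF_\ell(E)$ be the image of the Kummer map $E(\Q_\ell)\to\hone(\Q_\ell,E[p])$. The Selmer group $\sel^{(p)}(E)$ is given by the exact sequence
$$0\longrightarrow \sel^{(p)}(E)\longrightarrow \hone(\Q,E[p])\longrightarrow\prod_\ell \hone(\Q_\ell,E[p])/\cF_\ell(E).$$
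Two curves $E$ and $E'$ are \emph{congruent at $p$} if the Galois modules $E[p]$ and $E'[p]$ are isomorphic.

The parity of the Selmer rank varies under congruences according to local rules. Ahmed, Aribam and Shekhar \cite{AAS} expressed this variation, and that of the root number, through reduction types and local Iwasawa invariants. Further results of this kind are in \cite{MR1,Ne,BKNO,GJS}. In this article we ask which Selmer ranks actually occur among the elliptic curves congruent to a given one. For $p\geq 7$ there are only finitely many such curves, by Faltings' theorem. For $p=3$ and $p=5$ they move in rational families \cite{RS}, and one may hope that every rank occurs.

From now on $p=3$, and we put $s(E)=\dim_{\F_3}\sel^{(3)}(E)$. Write $E$ as $y^2=x^3+ax+b$, where $a,b\in\Z$ and no prime $\ell$ satisfies both $\ell^4\mid a$ and $\ell^6\mid b$. We order curves by the height $H(E)=\max(4|a|^3,27b^2)$, and \emph{almost every} means outside a set of density zero.

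\begin{theorem}\label{t1}
Let $r\geq0$. Almost every elliptic curve $E$ over $\Q$ is congruent at $3$ to an elliptic curve $E'$ over $\Q$ with $s(E')=r$.
\end{theorem}

We can also specify the bad reduction of $E'$. Call a curve $E'$ over $\Q$ a \emph{$k$-raising} of $E$ if it is congruent to $E$ at $3$ and there are distinct primes $\ell_1,\dots,\ell_k,q$ of good reduction for $E$ with the following properties.

(a) Each $\ell_i\equiv2\pmod 9$, and $E'$ has split multiplicative reduction at $\ell_i$.

(b) We have $q\equiv1\pmod3$, and $E'$ has non-split multiplicative reduction at $q$.

(c) At every other prime, $E$ and $E'$ have the same reduction type (good, split, non-split or additive). They have the same Euler factor at $3$.

\begin{theorem}\label{t2}
Let $r,s\geq0$ and $k\geq1$ be integers such that
$$|r-s|\leq k\qquad\text{and}\qquad r-s\equiv k\pmod 2.$$
Outside a set of density zero, every elliptic curve $E$ over $\Q$ with $s(E)=s$ has at least $\log H(E)$ pairwise non-isogenous $k$-raisings $E'$ with $s(E')=r$.
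\end{theorem}

The local conditions of the curves we construct differ from those of $E$ only at $\ell_1,\dots,\ell_k$. For such curves both numerical hypotheses are necessary (Lemma \ref{lstep}). Thus Theorem \ref{t2} is a converse to the parity formulas of \cite{AAS}.

\begin{corollary}\label{c1}
Almost every elliptic curve over $\Q$ is congruent at $3$ to both of the following.

(a) A curve of root number $+1$ and rank $0$ whose Tate--Shafarevich group has no $3$-torsion.

(b) A curve of root number $-1$ whose $3^\infty$-Selmer group is isomorphic to $\Q_3/\Z_3$.
\end{corollary}

By the Selmer converse theorem of the preprint \cite{OA}, the curve in (b) has rank one, and both curves have analytic rank equal to their rank and finite Tate--Shafarevich group. We do not use \cite{OA} elsewhere.

Let $\Q_{cyc}$ be the cyclotomic $\Z_3$-extension of $\Q$, and let $\lambda_E$ be the $\lambda$-invariant of the dual of $\sel_{3^\infty}(E/\Q_{cyc})$.

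\begin{corollary}\label{c2}
In Theorem \ref{t2}, assume further the following.

(a) $E$ has good ordinary reduction at $3$ and $E[3]$ is irreducible.

(b) $\sel_{3^\infty}(E/\Q_{cyc})[3]$ is finite.

\noindent Then the curves $E'$ also satisfy (a) and (b), and
$$s(E')=r,\qquad \lambda_{E'}=\lambda_E+k.$$
\end{corollary}

The closest earlier results come from Ribet's level raising theorem. It allows one to change a Selmer rank one prime at a time, as in Gross--Parson \cite{GP} and Zhang \cite{Zh}, and Le Hung and Li \cite{LL} obtained arbitrary $2$-Selmer ranks by level raising modulo $2$. These methods produce modular abelian varieties whose dimension is not controlled. For $p=2$ one can stay among elliptic curves by taking quadratic twists, as Mazur and Rubin did in \cite{MR2}. For $p=3$ twisting changes the representation. The new bad primes of a congruent curve are the prime factors of a value of a quartic form, in general irreducible, and each of them can alter the Selmer group.

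We control all of these primes by using two features of the quartic. It is linear in one Weierstrass coefficient of $E$, which lets us show, for almost all $E$, that it represents a product of chosen small primes and a single large prime $q$. Moreover the eigenvalues of Frobenius at $q$ are given by Legendre symbols, so that quadratic reciprocity can be used to force $\hone(\Q_q,E[3])=0$.

Controlling Selmer groups in a pencil through prime values and reciprocity is an idea of Swinnerton-Dyer, developed under Schinzel's hypothesis in \cite{CSS}. The use of Schinzel's hypothesis on average follows Skorobogatov--Sofos \cite{SS} and Browning--Sofos--Ter\"av\"ainen \cite{BST}, whose theorems do not cover the thin family of quartics met here. The averaging is essential to our proof. We do not obtain Theorem \ref{t1} for every $E$, or for $p=5$, and we do not address the validity of hypothesis (b) of Corollary \ref{c2}.

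Section \ref{s2} compares the local conditions of congruent curves, and Section \ref{s3} deduces a criterion for a congruent curve to have a given Selmer group. The small primes are found in Section \ref{s4} and the large prime in Section \ref{s5}. The results above are proved in Section \ref{s6}.

\section{Local conditions in the Hesse pencil}\label{s2}

For $A,B$ with $\Delta:=A^3-B^2\neq0$, let $E=E_{A,B}$ be the curve
$$y^2=x^3-27Ax-54B,$$
of discriminant $2^63^9\Delta$, and put $V=E[3]$. Define
\begin{align*}
D(t)&=t^4-6At^2-8Bt-3A^2,\qquad G(t)=\tfrac14D'(t)=t^3-3At-2B,\\
A_t&=At^4+4Bt^3+6A^2t^2+4ABt+4B^2-3A^3,\\
B_t&=Bt^6+6A^2t^5+15ABt^4+20B^2t^3+15A^2Bt^2+(18A^4-12AB^2)t+9A^3B-8B^3.
\end{align*}
The following identities hold in $\Z[A,B,t]$:
\begin{gather}
A_t^3-B_t^2=\Delta\, D(t)^3,\label{edisc}\\
A_t\equiv G^2,\qquad B_t\equiv G^3,\qquad 4tG\equiv3(t^2-A)^2\pmod D.\label{emodD}
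\end{gather}
If $(A,B)=(z^2,z^3)$, then
\begin{equation}\label{enode}
D(t)=(t+z)^3(t-3z),\qquad A_t=(t+z)^4A,\qquad B_t=(t+z)^6B.
\end{equation}

The curves $E_t:=E_{A_t,B_t}$ with $D(t)\ne0$ form the Hesse pencil of $E$. Over any field of characteristic zero one has $E_t[3]\cong E[3]$ \cite[Theorem 13.2]{Fi}; see also \cite{RS}. We fix these isomorphisms as follows. With $\tau=1/t$, the pair $(\tau^4A_t,\tau^6B_t)$ defines a model of $E_t$ which is polynomial in $\tau$ and equals $E$ at $\tau=0$. Choose an isomorphism of the $3$-torsion over $\Q(A,B,\tau)$. It extends to the open subset of affine $3$-space on which both curves are smooth, because this subset is normal and both torsion schemes are finite \'etale over it. Along $\tau=0$ it is $\pm1$, since the generic curve has mod $3$ image $\GL_2(\F_3)$. Its specializations identify $E_t[3]$ with $V$, so that $\cF_\ell(E_t)\subset\hone(\Q_\ell,V)$.

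The Weil pairing induces a non-degenerate symmetric form on $\hone(\Q_\ell,V)$, for which Kummer images are their own orthogonal complements. We write $\hur$ for the subgroup of unramified classes. In the lemmas below $A,B\in\Z_\ell$, and $t\in\Q_\ell$ satisfies $D(t)\neq0$.

\begin{lemma}\label{lroot}
Suppose that $\ell\nmid6A\Delta$, $t\in\Z_\ell$ and $\ell\mid D(t)$. Then $\ell\nmid t$, and $\Frob_\ell$ acts on $V$ with eigenvalues $\leg t\ell$ and $\ell\leg t\ell$. The curve $E_t$ has multiplicative reduction, which is split if and only if $\leg{-3t}\ell=1$.
\end{lemma}

\begin{proof}
At $x=3t$, the $3$-division polynomial of $E$ equals $243D(t)$, and $x^3-27Ax-54B$ equals $27G(t)$. In particular $D$ is separable modulo $\ell$, so $\ell\nmid G(t)$. Also $\ell\nmid t$, as $D(0)=-3A^2$. By \eqref{emodD}, $G(t)$ and $3t$ have the same quadratic character. Hence Frobenius acts by $\leg t\ell$ on the points of order $3$ with abscissa $3t$ modulo $\ell$. Its determinant is $\ell$, which gives the other eigenvalue. Finally, \eqref{emodD} shows that $E_t$ reduces to $y^2=(x+3G)^2(x-6G)$. The tangents at the node are rational exactly when $-G(t)$ is a square modulo $\ell$.
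\end{proof}

\begin{definition}
A prime $\ell$ is \emph{admissible} for $(A,B)$ if $\ell\equiv2\pmod9$, $\ell\nmid6A\Delta$ and $D$ has a root modulo $\ell$.
\end{definition}

By the proof of Lemma \ref{lroot}, the last condition may be replaced by the condition that $\Frob_\ell$ has eigenvalues $1$ and $-1$ on $V$. The eigenline for $-1$ then gives a simple root of $D$ modulo $\ell$ which is a quadratic non-residue. At an admissible prime we have $V\cong\F_3\oplus\mu_3$ over $\Q_\ell$. So $\hone(\Q_\ell,V)$ is a hyperbolic plane, whose only isotropic lines are
$$\hur=\hone(\Q_\ell,\F_3)\qquad\text{and}\qquad\hram:=\hone(\Q_\ell,\mu_3).$$

\begin{lemma}[\bf Good -- Split]\label{lsplit}
Let $\ell$ be admissible, and let $t\in\Z_\ell$ satisfy $\ell\mid D(t)$ and $\leg t\ell=-1$. Then $E_t$ has split multiplicative reduction, $\cF_\ell(E)=\hur$ and $\cF_\ell(E_t)=\hram$.
\end{lemma}

\begin{proof}
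Since $\leg{-3}\ell=-1$, the reduction is split by Lemma \ref{lroot}. Tate's uniformization $\Q_\ell^\times\to E_t(\Q_\ell)$ is surjective, so $\cF_\ell(E_t)$ is the image of $\hone(\Q_\ell,\mu_3)$. The assertion about $E$ holds because it has good reduction.
\end{proof}

\begin{lemma}[\bf Good -- Non-split]\label{lnonsplit}
Let $\ell\equiv1\pmod3$ and $\ell\nmid 6A\Delta$, and let $t\in\Z_\ell$ satisfy $\ell\mid D(t)$ and $\leg t\ell=-1$. Then $E_t$ has non-split multiplicative reduction and $\hone(\Q_\ell,V)=0$.
\end{lemma}

\begin{proof}
Lemma \ref{lroot} gives the reduction type and shows that both eigenvalues of Frobenius are $-1$. Thus $\mathrm H^0(\Q_\ell,V)=0$. Local duality and the Euler characteristic formula give $\hone(\Q_\ell,V)=0$.
\end{proof}

\begin{lemma}[\bf Same reduction type]\label{lsame}
Let $\ell\geq5$ and $\ell^3\nmid\Delta$, and let $t\in\Z_\ell$ satisfy $\ell\nmid D(t)$. Then $E$ and $E_t$ have the same reduction type, and $\cF_\ell(E)=\cF_\ell(E_t)=\hur$.
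\end{lemma}

\begin{proof}
By \eqref{edisc}, both equations have discriminant of the same valuation, which is at most $2$. So they are minimal and their geometric component groups have order at most $2$. The points of either curve over $\Q_\ell^{\mathrm{ur}}$ therefore form a $3$-divisible group, and its Kummer image lies in $\hur$. Both groups have order $\#\mathrm H^0(\Q_\ell,V)$, so they coincide. If $\ell\mid\Delta$, then $(A,B)\equiv(z^2,z^3)$ for some $z\in\F_\ell$, and \eqref{enode} shows that the two reduced cubics are isomorphic.
\end{proof}

\begin{lemma}[\bf Small primes]\label{lsmall}
Given any prime $\ell$ and an integer $e_0$, there is an integer $e\geq1$ with the following property. If $\ord_\ell\Delta\leq e_0$ and $\ord_\ell t\leq-e$, then $\cF_\ell(E)=\cF_\ell(E_t)$, and the two curves have the same reduction type and Euler factor at $\ell$.
\end{lemma}

\begin{proof}
The set of $(A,B)\in\Z_\ell^2$ with $\ord_\ell\Delta\leq e_0$ is compact. It is therefore enough to prove the assertion for $(A,B,\tau)$ near a given point $x_0=(A_0,B_0,0)$. By Krasner's lemma the torsion modules, and our isomorphism between them, are constant near $x_0$. A $\Q_\ell$-point $P$ of the fibre at $x_0$ extends to a continuous local section of the family, and the torsor $[3]^{-1}P$ is locally constant for the same reason. Taking finitely many $P$, we see that the Kummer images of all nearby fibres contain the one at $x_0$. They all have dimension $\frac12\dim\hone(\Q_\ell,V)$, so they are equal.

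Minimality of an integral Weierstrass equation is an open condition. Hence a change of variables which makes the fibre at $x_0$ minimal does the same for nearby fibres, and the reduced equations agree.
\end{proof}

\section{$3$-Selmer rank for congruent elliptic curves}\label{s3}

Let $A,B\in\Z$, and let $T$ be a finite set of admissible primes. Define $\sel_T\subset\hone(\Q,V)$ by the local conditions $\hram$ for $\ell\in T$ and $\cF_\ell(E)$ for $\ell\notin T$. Thus $\sel_\emptyset=\sel^{(3)}(E)$. The following lemma is standard; compare \cite{GP,MR2}.

\begin{lemma}\label{lstep}
Let $\ell\notin T$ be admissible. Then $\dim\sel_{T\cup\{\ell\}}-\dim\sel_T$ equals $1$ if $\sel_T$ restricts to zero at $\ell$, and equals $-1$ otherwise.
\end{lemma}

\begin{proof}
Let $S$ be obtained from $\sel_T$ by dropping the condition at $\ell$. By Poitou--Tate duality, the image of $S$ in $\hone(\Q_\ell,V)$ is its own orthogonal complement, so it is $\hur$ or $\hram$. In the first case $\sel_T=S$ and $\sel_{T\cup\{\ell\}}$ is the kernel of restriction at $\ell$. In the second case the roles are exchanged.
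\end{proof}

Fix integers $w\geq3$ and $e_0$. Choose $e$ as in Lemma \ref{lsmall}, valid for all $\ell\leq w$, and put
$$v=\prod_{\ell\leq w}\ell^{2e}.$$
This is a square divisible by $12$. We call $(A,B)$ \emph{regular} if $\ord_\ell\Delta\leq e_0$ for $\ell\leq w$ and $\ell^3\nmid\Delta$ for $\ell>w$. For $u\in\Z$ put
\begin{equation}\label{en}
n(u)=n_{A,B}(u):=-v^4D(u/v)=8v^3uB+3v^4A^2+6v^2u^2A-u^4.
\end{equation}
For a non-empty finite set $T$ of primes, let $m_T$ be the product of its elements, with the smallest one repeated when $|T|$ is even. Thus $m_T$ has an odd number of prime factors, counted with multiplicity.

\begin{theorem}\label{tcrit}
Let $(A,B)$ be regular and let $T$ be a set of $k\geq1$ admissible primes greater than $w$. Let $u$ be a positive integer satisfying the following.

(a) $u\equiv1\pmod v$, and $\leg u\ell=-1$ for all $\ell\in T$.

(b) $n(u)=m_Tq$ for a prime $q\nmid6A\Delta m_T$.

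\noindent Then $E'=E_{u/v}$ is a $k$-raising of $E$, with $\{\ell_1,\dots,\ell_k\}=T$, and $\sel^{(3)}(E')=\sel_T$.
\end{theorem}

\begin{proof}
Write $n=n(u)$ and $t=u/v$. We have $n\equiv-1\pmod v$, so $q>w$. Since $m_T\equiv-1\pmod3$, we also get $q\equiv1\pmod3$. The congruence $n\equiv3v^4A^2\pmod u$ shows that $q\nmid u$, and therefore $u$ is prime to $n$. As $u\equiv1\pmod{12}$, quadratic reciprocity gives
$$\leg un=\leg nu=\leg3u=1.$$
On the other hand $\leg u{m_T}=-1$ by (a). Hence $\leg uq=-1$. Since $v$ is a square, $t$ is a non-residue modulo $q$ and modulo every $\ell\in T$.

Now apply Lemma \ref{lsplit} at the primes of $T$, Lemma \ref{lnonsplit} at $q$, Lemma \ref{lsmall} at the primes $\ell\leq w$, and Lemma \ref{lsame} at all other primes.
\end{proof}

\section{Distribution of admissible primes}\label{s4}

Let $X$ be large, put $L=\log X$, and let
$$\cB=\{(A,B)\in\Z^2: |A|\leq X^2,\ |B|\leq X^3\}.$$
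We need sets $T$ whose primes are bounded by a power of $L$. The next lemma is a form of the large sieve of Duke and Kowalski \cite{DK}, applied by Linnik's device of taking a high power. More general averaged Chebotarev theorems are in \cite{LTZ,LS}. We give a proof of the case we need. For an Artin representation $R$ of $\mathrm{Gal}(\overline\Q/\Q)$, put $b_R(\ell)=\mathrm{tr}\,R(\Frob_\ell)$ at unramified primes and $b_R(\ell)=0$ at ramified primes.

\begin{lemma}\label{lsieve}
Given $d,c\geq1$, there is a constant $a\geq3$ with the following property. Put $y=L^a$ and fix $0<\delta\leq1$. Let $R_1,\dots,R_J$ be Artin representations of dimension $d$ and conductor at most $X^c$, each induced from a character, no two of which have a common irreducible constituent. If
$$\Big|\sum_{\ell\leq y}b_{R_j}(\ell)\Big|\geq\delta\pi(y)\qquad(1\leq j\leq J),$$
then $J\ll X^{1/2}$.
\end{lemma}

\begin{proof}
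Extend $b_j=b_{R_j}$ to a multiplicative function supported on squarefree integers. Let $i\neq j$. By Mackey's formula, $R_i\otimes\overline R_j$ is a sum of representations induced from characters, and these characters are non-trivial because $R_i\otimes\overline R_j$ has no invariants. So $L(z,R_i\otimes\overline R_j)$ is a product of entire Hecke $L$-functions. By convexity it is bounded by $(X(1+|z|))^{O(1)}$ for $\Re z\geq3/4$. The series $\sum b_i(n)\overline{b_j(n)}n^{-z}$ is this $L$-function times an Euler product which converges absolutely for $\Re z\geq3/4$. That product is at most $X^{O(1)}$, since $O(L)$ primes ramify. Mellin inversion gives
\begin{equation}\label{eoff}
\sum_nb_i(n)\overline{b_j(n)}\exp(-n/N)\ll X^CN^{3/4}\qquad(N\geq2)
\end{equation}
for some $C=C(d,c)\geq1$. For $i=j$ the sum is $O(N(\log N)^{d^2})$.

Take $a=50C$, and let $h$ be the least integer with $N:=y^h\geq X^{10C}$. For large $X$ we have $N\leq X^{11C}$ and $h\leq L$. Put $P=\pi(y)$, and let $\mathcal N$ be the set of products of $h$ distinct primes up to $y$. For a fixed $j$, put $p_i=\sum_{\ell\leq y}b_j(\ell)^i$. Then
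$$h!\sum_{n\in\mathcal N}b_j(n)=\sum_{\sigma\in S_h}\mathrm{sgn}(\sigma)\prod_{\text{cycles }\kappa\text{ of }\sigma}p_{|\kappa|}.$$
With $\gamma=d^2/(\delta^2P)$ we have $|p_i|\leq d^iP\leq\gamma^{i-1}|p_1|^i$ for $i\geq2$. The terms with $\sigma\neq1$ thus contribute at most $|p_1|^h(\prod_{i<h}(1+i\gamma)-1)$ in absolute value. This is at most $|p_1|^h/2$, because $h^2\gamma\to0$. Hence
$$\Big|\sum_{n\in\mathcal N}b_j(n)\Big|\geq\frac{(\delta P)^h}{2\,h!}.$$

Multiply these sums by complex numbers of modulus one so as to make them positive, add them over $j$, and apply the Cauchy--Schwarz inequality in $n$. Use $|\mathcal N|\leq P^h/h!$ and majorize the indicator function of $\mathcal N$ by $\exp(1-n/N)$. With \eqref{eoff} this gives
$$J^2\,\frac{(\delta^2P)^h}{h!}\ll JNL^{d^2}+J^2N^{17/20}.$$
For large $X$ we have $(\delta^2P)^h/h!\geq(y/L^2)^h=N^{1-2/a}$. The last term is therefore negligible, and $J\ll N^{2/a}L^{d^2}\ll X^{1/2}$.
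\end{proof}

From now on $y=L^a$, where $a$ is the constant belonging to $d=24$ and $c=200$.

\begin{theorem}\label{tsmall}
Let $r,s,k$ be as in Theorem \ref{t2}, and put $c_0=(100\cdot3^{s+k})^{-k}$. Fix $w$. For all but $o(X^5)$ of the pairs $(A,B)\in\cB$ with $\Delta\ne0$ and $s(E_{A,B})=s$, there are at least $c_0\binom{\pi(y)}k$ sets $T$ of $k$ admissible primes in $(w,y]$ such that $\dim\sel_T=r$.
\end{theorem}

\begin{proof}
By Hilbert's irreducibility theorem, we may discard $o(X^5)$ pairs and assume that $A\neq0$ and that the Galois image on $V$ is $\GL_2(\F_3)$.

We first count the admissible primes. Let $\ell\equiv2\pmod9$ be large. As $D$ is linear in $B$, the equation $D(t)=0$ has $\ell(\ell-1)$ solutions $(A,B,t)$ over $\F_\ell$ with $t\neq0$. Each pair $(A,B)$ occurs at most four times, and $O(\ell)$ pairs have $A\Delta=0$. So $\ell$ is admissible for at least a fifth of the pairs modulo $\ell$. These events on $\cB$ are pairwise independent up to $O(y^2/X^2)$. By Chebyshev's inequality, after discarding $o(X^5)$ further pairs, the set $\mathcal P$ of admissible primes in $(w,y]$ satisfies $|\mathcal P|\geq\pi(y)/40$.

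If $\xi\in\hone(\Q,V)$ is unramified at $\ell\in\mathcal P$, let $\xi_\ell\in V/(\Frob_\ell-1)V\cong\F_3$ be its restriction. Put $\delta=(1000\cdot3^{s+k})^{-1}$. Call $(A,B)$ \emph{exceptional} if some $\xi\neq0$, unramified outside $6\Delta$ and at most $k$ further primes up to $y$, satisfies
\begin{equation}\label{eexc}
\Big|\sum_{\ell\in\mathcal P}\cos(2\pi\xi_\ell/3)\Big|\geq\delta\pi(y),
\end{equation}
where ramified primes are omitted from the sum. We claim that there are $O(X^{9/2})$ exceptional pairs.

The class $\xi$ defines a homomorphism from $\mathrm{Gal}(\overline\Q/\Q)$ to $\mathcal G=V\rtimes\GL_2(\F_3)$. It is surjective, since $\hone(\GL_2(\F_3),V)=0$ and $V$ is irreducible. Let $K_\xi$ be the field it cuts out. Put $g=\mathrm{diag}(1,-1)$, and let $\psi^\pm$ be the two extensions to $V\rtimes\langle g\rangle$ of the character $(x_1,x_2)\mapsto\exp(2\pi ix_1/3)$, with $\psi^\pm(g)=\pm1$. Their inductions $R^\pm$ to $\mathcal G$ have dimension $24$. The centralizer of $g$ in $\GL_2(\F_3)$ is $\langle-1,g\rangle$. Hence $\mathrm{tr}\,R^+-\mathrm{tr}\,R^-$ is supported above the conjugacy class of $g$, and its value at $((x_1,x_2),g)$ is $4\cos(2\pi x_1/3)$.

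Only $O(L)$ primes divide $A\Delta$. So \eqref{eexc} implies that one of the twelve representations $R^\pm\otimes\chi$, with $\chi$ a Dirichlet character modulo $9$, satisfies the inequality of Lemma \ref{lsieve}. These representations are induced from characters. They are tame outside $6$, so their conductors are $O((|\Delta|y^k)^{24})$, which is at most $X^{200}$ for large $X$. The group $V$ is the unique minimal normal subgroup of $\mathcal G$ and has no invariants in $R^\pm$, so every irreducible constituent of $R^\pm$ is faithful. Thus, for a fixed sign and a fixed $\chi$, different fields $K_\xi$ give representations with no common constituent. By Lemma \ref{lsieve}, only $O(X^{1/2})$ fields $K_\xi$ occur.

Now $K_\xi$ contains $\Q(E[3])$, which contains $\sqrt[3]\Delta$. Hence $K_\xi$ confines $\Delta$ to $O(1)$ classes modulo cubes. This leaves $O(X^2)$ values of $\Delta$, each coming from $O(X^2)$ pairs in $\cB$. The claim follows.

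Let $(A,B)$ be non-exceptional, and let $T\subset\mathcal P$ have fewer than $k$ elements. Then $|\sel_T|\leq3^{s+k}$ by Lemma \ref{lstep}. The number of $\ell\in\mathcal P\setminus T$ at which $\sel_T$ restricts to zero is
$$\frac1{|\sel_T|}\sum_{\xi\in\sel_T}\ \sum_{\ell\in\mathcal P\setminus T}\cos(2\pi\xi_\ell/3),$$
and for large $X$ this differs from $|\mathcal P|/|\sel_T|$ by at most $2\delta\pi(y)$. By Lemma \ref{lstep}, at least $\pi(y)/(100\cdot3^{s+k})$ choices of $\ell$ raise the dimension by one. If $\sel_T\neq0$, at least as many lower it by one. Starting from the empty set, make $(k+r-s)/2$ raising steps followed by $(k-r+s)/2$ lowering steps. This gives at least $c_0\pi(y)^k$ ordered $k$-tuples, and hence the required number of sets.
\end{proof}

\section{Prime values of the $3$-division polynomial}\label{s5}

In this section $k$, $w$, $v$, a number $0<\eta<1$ and a constant $C\geq1$ are fixed. The constants implied by $O_k$ depend only on $k$. All other implied constants may depend on these fixed data.

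\begin{theorem}\label{tprime}
Let $m\leq L^C$ be a positive integer with at most $k$ distinct prime factors, all greater than $w$. Let $A_0,B_0$ and $0<u_0\leq vm$ be integers such that
$$u_0\equiv1\pmod v,\qquad\gcd(u_0,m)=1,\qquad m\mid n_{A_0,B_0}(u_0).$$
Consider the pairs $(A,B)\in\cB$ with $|A|\geq\eta X^2$ and $(A,B)\equiv(A_0,B_0)\pmod m$. For all but a proportion $O_k(1/w)+o(1)$ of them, there is an integer $u\equiv u_0\pmod{vm}$ with $0<u\leq vmL^3$ such that $n_{A,B}(u)/m$ is prime. The term $o(1)$ is uniform in $m,A_0,B_0,u_0$ as $X\to\infty$.
\end{theorem}

Put $Z=\lfloor L^3\rfloor$, $\mathcal U=\{u_0+vmj:0\leq j<Z\}$ and $Y=\lfloor X/L\rfloor$. Apart from a proportion $o(1)$, the pairs in question are partitioned into blocks $\cA\times\cJ$, where
$$\cA=\{A\equiv A_0\ (\mathrm{mod}\ m):A_1<A\leq A_1+Y\},\qquad\cJ=\{B\equiv B_0\ (\mathrm{mod}\ m):|B|\leq X^3\}$$
and $\eta X^2\leq|A_1|\leq X^2$. It suffices to treat one block. It has $\asymp X^4/(Lm^2)$ elements, and we write $\mathbb E$ for the average over it. By \eqref{en}, for $u\in\mathcal U$ and $(A,B)$ in the block, all the integers $n(u)/m$ lie in a single interval $(N,N+M]$ with
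$$N\asymp X^4/m,\qquad M=X^3L^{C+5}=N^{3/4+o(1)}.$$

Let $\Lambda$ be the von Mangoldt function and write $\ee(x)=\exp(2\pi ix)$. Put $R=\exp((\log N)^{1/10})$. Let $\Lambda^\sharp(n)$ be $\prod_{\ell<R}(1-1/\ell)^{-1}$ if $n$ has no prime factor below $R$, and $0$ otherwise. We use the following case of a theorem of Matom\"aki, Shao, Tao and Ter\"av\"ainen \cite[Theorem 1.1]{MSTT}. If $N^{5/8+\varepsilon}\leq M\leq N^{1-\varepsilon}$, then for every $j>0$,
\begin{equation}\label{emstt}
\sup_{\theta\in\mathbb R}\Big|\sum_{N<n\leq N+M}(\Lambda-\Lambda^\sharp)(n)\,\ee(n\theta)\Big|\ll_{j,\varepsilon}M(\log N)^{-j}.
\end{equation}

\begin{lemma}\label{lmodel}
Let $u\neq u'$ lie in $\mathcal U$. Each of the averages $\mathbb E\,\Lambda(n(u)/m)$ and $\mathbb E\,\Lambda(n(u)/m)\Lambda(n(u')/m)$ changes by $o(1)$, uniformly, when $\Lambda$ is replaced by $\Lambda^\sharp$.
\end{lemma}

\begin{proof}
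Put $f(n)=(\Lambda-\Lambda^\sharp)(n/m)$ when $n/m$ is an integer in $(N,N+M]$, and $f(n)=0$ otherwise. Define $g$ in the same way from $\Lambda$ or from $\Lambda^\sharp$. Write $\hat f(\theta)=\sum f(n)\ee(n\theta)$, and similarly $\hat g$. Then \eqref{emstt} and Parseval's identity give
\begin{equation}\label{enorms}
\|\hat f\|_\infty\ll_jML^{-j},\qquad\|\hat f\|_2+\|\hat g\|_2\ll M^{1/2}L.
\end{equation}
Write $n(u)=\alpha B+P(A)$ and $n(u')=\alpha'B+\widetilde P(A)$, where $\alpha=8v^3u$ and $\alpha'=8v^3u'$. The function $K(\phi)=\sum_{B\in\cJ}\ee(-\alpha B\phi)$ is a geometric sum, so $\|K\|_1\ll L$. Hence $\sum_{B\in\cJ}f(n(u))\ll_jML^{1-j}$ for each $A$. This settles the first average.

For the second average it is enough, by symmetry, to prove that
$$\Sigma:=\sum_{\cA\times\cJ}f(n(u))\,g(n(u'))\ll_jX^4L^{-j}\qquad\text{for all }j.$$
Put
$$Q(A)=\alpha'P(A)-\alpha\widetilde P(A)=24v^5(u'-u)(v^2A^2-2uu'A)+\text{constant}.$$
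The equations $n=n(u)$ and $n'=n(u')$ are equivalent to $n=\alpha B+P(A)$ and $\alpha'n-\alpha n'=Q(A)$. Therefore
$$\Sigma=\int_0^1\!\!\int_0^1K(\phi)\,\hat f(\phi+\alpha'\theta)\,\hat g(-\alpha\theta)\,W(\theta,\phi)\,d\theta\,d\phi,\qquad W(\theta,\phi)=\sum_{A\in\cA}\ee(-\phi P(A)-\theta Q(A)).$$

For each $\phi$, the integral $\int_0^1|W|^6d\theta$ is at most the number of solutions of
$$2(v^2A_1-uu')\sum_{i=1}^3(h_i-h_i')+v^2\sum_{i=1}^3(h_i^2-h_i'^2)=0,\qquad1\leq h_i,h_i'\leq Y.$$
For large $X$ the coefficient of the first sum exceeds $3v^2Y^2$ in absolute value. Both sums must then vanish. By the classical estimate for the quadratic Vinogradov system (see \cite{BB}), there are $O(Y^3\log Y)$ solutions. Apply H\"older's inequality in $\theta$ with exponents $3,2,6$, together with \eqref{enorms} and $\|\hat f\|_3^3\leq\|\hat f\|_\infty\|\hat f\|_2^2$. We obtain
$$\Sigma\ll_jM^{2/3}M^{1/2}Y^{1/2}L^{O(1)-j/3}\ll X^4L^{O(1)-j/3},$$
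where $O(1)$ does not depend on $j$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tprime}]
Write $A=A_0+mA'$ and $B=B_0+mB'$. Then $n(u)/m$ is a polynomial in $\Z[A',B']$, and we compute its local densities. It never vanishes modulo a prime $\ell\leq w$. For $\ell>w$ it vanishes on a proportion exactly $1/\ell$ of the residue classes. Indeed, if $\ell\nmid u$ then it is linear in $B'$ with unit coefficient $8v^3u$. If $\ell\mid u$, then $\ell\nmid m$ and $n(u)\equiv3v^4A^2\pmod\ell$.

Let $u'-u=vmi$ with $i\neq0$. For $\ell>w$, let $\beta_\ell$ be the proportion of classes on which $n(u)/m$ and $n(u')/m$ both vanish. Always $\beta_\ell\leq1/\ell$. If $\ell\nmid mi$, then $\beta_\ell\leq2/\ell^2$, because the equation $Q(A)\equiv0$ leaves at most two values of $A$, and one of $\alpha,\alpha'$ is a unit and determines $B$. Thus
$$\frac{1-2/\ell+\beta_\ell}{(1-1/\ell)^2}\leq\begin{cases}1+(\ell-1)^{-2}&\text{if }\ell\nmid mi,\\ \ell/(\ell-1)&\text{if }\ell\mid mi.\end{cases}$$

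A set of residue classes of $(A',B')$ modulo $d$ contains its expected share of the block, with error $O(d^2|\cJ|)$. Since $|\cA|=X^{1-o(1)}$ and $R=X^{o(1)}$, the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} applies in dimension two, with level $X^{1/10}$ and relative error $o(1)$. Put
$$\kappa=\prod_{\ell\leq w}\Big(1-\frac1\ell\Big)^{-1},\qquad\rho(i)=\prod_{\ell\mid i,\ \ell>w}\frac\ell{\ell-1}.$$
Combining the fundamental lemma with Lemma \ref{lmodel}, we find
\begin{align*}
\mathbb E\,\Lambda(n(u)/m)&=\kappa(1+o(1)),\\
\mathbb E\,\Lambda(n(u)/m)\Lambda(n(u')/m)&\leq\kappa^2\rho(i)\big(1+O_k(1/w)+o(1)\big).
\end{align*}
Expanding $\rho$ as a sum over divisors shows that, for every $I\geq1$,
$$\sum_{1\leq i\leq I}\rho(i)\leq I\prod_{\ell>w}\Big(1+\frac1{\ell(\ell-1)}\Big)=I\big(1+O_k(1/w)\big).$$

Let $S=\sum_{u\in\mathcal U}\Lambda(n(u)/m)$. The diagonal terms contribute $O(ZL^2)=o(Z^2)$ to $\mathbb ES^2$. Hence
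$$\mathbb ES=\kappa Z(1+o(1)),\qquad\mathbb ES^2\leq\kappa^2Z^2\big(1+O_k(1/w)+o(1)\big).$$
By the Cauchy--Schwarz inequality, $S>0$ on a proportion at least $1-O_k(1/w)-o(1)$ of the block. Finally, there are $O(X^2L)$ proper prime powers up to $N+M$, and $n(u)$ determines $B$ once $A$ and $u$ are given. So proper prime powers contribute to $S$ for only $O(Z|\cA|X^2L)=o(|\cA||\cJ|)$ pairs.
\end{proof}

\section{Selmer ranks, root numbers and $\lambda$-invariants}\label{s6}

\begin{proof}[Proof of Theorem \ref{t2}]
The curve $y^2=x^3+ax+b$ is isomorphic to $E_{-48a,-864b}$. In this way the $\asymp X^5$ curves of height at most $10^{-6}X^6$ inject into $\cB$. It therefore suffices to prove, for each $\varepsilon>0$, that at most $(O(\varepsilon)+o(1))X^5$ pairs in $\cB$ with $s(E)=s$ have fewer than $6L$ pairwise non-isogenous $k$-raisings $E'$ with $s(E')=r$.

We begin with regularity, ignoring the $O(X^3)$ pairs with $AB\Delta=0$. Suppose that $\ell^3\mid\Delta$ with $\ell>w$, so that $\ell\ll X^2$. If $\ell\mid A$, then $\ell^2\mid B$, which leaves $O(X^5/\ell^3)$ pairs. If $\ell\nmid A$, then $B$ lies in at most two classes modulo $\ell^3$, which leaves $O(X^5/\ell^3+X^2)$ pairs. The total over $\ell$ is $O(X^5/w^2+X^4)$.

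Let $c_0$ be as in Theorem \ref{tsmall}. It does not depend on $w$. Choose $w$ so large that $w^{-2}<\varepsilon$ and that the term $O_k(1/w)$ of Theorem \ref{tprime} is less than $\varepsilon c_0$. Next choose $e_0$ so that the pairs with $\ord_\ell\Delta>e_0$ for some $\ell\leq w$ have density less than $\varepsilon$. This determines $v$. Take $\eta=\varepsilon$, and take $C$ with $y^{k+1}=L^C$. All but $(O(\varepsilon)+o(1))X^5$ pairs are regular and have $|A|\geq\eta X^2$. We consider only these.

Let $T$ be a set of $k$ primes in $(w,y]$, and put $m=m_T\leq L^C$. Whether all primes of $T$ are admissible depends only on the class of $(A,B)$ modulo $m$. For each class $(A_0,B_0)$ in which they are, Hensel's lemma and the Chinese remainder theorem give $0<u_0\leq vm$ with
$$u_0\equiv1\pmod v,\qquad m\mid n_{A_0,B_0}(u_0),\qquad\leg{u_0}\ell=-1\quad(\ell\in T).$$
Say that $T$ \emph{fails} for a pair in such a class if there is no $u$ as in Theorem \ref{tprime}. Summing that theorem over the classes, we see that each $T$ fails for at most $(\varepsilon c_0+o(1))|\cB|$ pairs. Hence at most $(2\varepsilon+o(1))|\cB|$ pairs have more than $\frac12c_0\binom{\pi(y)}k$ failing sets.

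Discard these pairs and the exceptions of Theorem \ref{tsmall}. Each remaining pair with $s(E)=s$ has at least $\frac12c_0\binom{\pi(y)}k$ sets $T$ of admissible primes which satisfy $\dim\sel_T=r$ and do not fail. For each of them we get an integer $u\leq vm_TL^3$ which satisfies (a) of Theorem \ref{tcrit}, and for which $q=n(u)/m_T$ is a prime of size $X^{4-o(1)}$.

The prime $q$ is too large to divide $6Am_T$. If it divided $\Delta$, then \eqref{enode} would give
$$q\mid(u^2-Av^2)(u^2-9Av^2).$$
This is impossible, since both factors are non-zero and $O(X^2)$. So Theorem \ref{tcrit} applies and gives a $k$-raising $E'$ with $s(E')=r$. Different sets $T$ give curves with different primes of split multiplicative reduction, so these curves are not isogenous. Their number exceeds $6L$ for large $X$, because $y\geq L^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Bhargava and Shankar \cite{BS} proved that $|\sel^{(3)}(E)|$ has average $4$ when curves are ordered by height. Hence the curves with $s(E)>s_0$ have upper density at most $4\cdot3^{-s_0}$. Apply Theorem \ref{t2} to each $s\leq s_0$ with $k=|r-s|+2$, and let $s_0\to\infty$.
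\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Apply Theorem \ref{t1} with $r=0$ and $r=1$. For almost every $E$ the module $E[3]$ is irreducible, and then $\sel^{(3)}(E')$ is the $3$-torsion of $\sel_{3^\infty}(E'/\Q)$. By the Cassels--Tate pairing, the latter group is the sum of a divisible group and a finite group of even $3$-rank. So it is $0$ when $r=0$ and $\Q_3/\Z_3$ when $r=1$. The root number equals $(-1)^r$ by the $3$-parity theorem over $\Q$ \cite{DD}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
The curve $E'$ satisfies (a) by the definition of a $k$-raising. For $\ell\neq3$, let $P_\ell(E,x)$ be the polynomial giving the Euler factor of $E$ at $\ell$. Let $\tau_E^\ell$ be the number of primes of $\Q_{cyc}$ above $\ell$, multiplied by the multiplicity of $\ell^{-1}$ as a root of $P_\ell(E,x)$ modulo $3$. This is the local Iwasawa invariant studied in \cite{AAS}. By Greenberg and Vatsal \cite[\S2]{GV}, the curve $E'$ satisfies (b), and
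$$\lambda_{E'}-\lambda_E=\sum_\ell(\tau^\ell_E-\tau^\ell_{E'}),$$
the sum being over the primes at which one of the curves has bad reduction.

At the bad primes of $E$ the two Euler factors agree. At $q\equiv1\pmod 3$ the polynomials of $E$ and $E'$ are $(1+x)^2$ and $1+x$ modulo $3$, and neither vanishes at $q^{-1}=1$. Each $\ell_i\equiv2\pmod9$ is inert in $\Q_{cyc}$. At $\ell_i$ the two polynomials are $1-x^2$ and $1-x$ modulo $3$, and $\ell_i^{-1}=-1$. So each $\ell_i$ contributes $1$, and the sum is $k$.
\end{proof}

\end{document}
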